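\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}{*_{\mathrm r}}
\newcommand{\cstr}{\mathrm C^*_{\mathrm r}}
\newcommand{\cstar}{$\mathrm C^*$}
\DeclareMathOperator{\Def}{Def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
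\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-isomorphic reduced free powers]{Non-isomorphic reduced free powers which generate the free group factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L09, 46L35, 46L05}

\begin{abstract}
We obtain two results on the reduced free powers $A^{\fr n}$, $2\leq n\leq\infty$, of a \cstar-algebra with a faithful trace:
\begin{enumerate}
\item There is a separable exact $A$ whose free powers are pairwise non-isomorphic, although they all have the Elliott invariant of the Jiang--Su algebra and all generate the free group factor.
\item The same happens for $A=C(X)$, where $X$ is a certain nonmetrizable contractible compact space.
\end{enumerate}
Hence neither nuclearity nor separability can be removed from the recent solution of the \cstar-algebraic free group factor problem. For (1), we measure the failure of the Akemann--Ostrand property by a \cstar-algebra, and we show that this invariant is additive under reduced free products. As an application, we find two right-angled Artin groups with the same von Neumann algebra whose reduced \cstar-algebras are simple, have the same $K$-theory and traces, and are not isomorphic.
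\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

A unital \cstar-algebra $A$ with a faithful tracial state has a sequence of reduced free powers $A^{\fr n}$, $2\leq n\leq\infty$, and there are two classical ways of telling them apart. The first is $K$-theory. It separates the free powers of $C(\T)$, which are the reduced \cstar-algebras of the free groups (\cite{PV}). The second is to pass to the von Neumann algebras that they generate and to apply a rigidity theorem for free product factors (\cite{Ozawa,IPP,BDIP}). We show that free powers can be different when both methods fail.

The basic test case was posed by Schafhauser, Tikuisis and White as the \cstar-algebraic version of the free group factor problem: are any of the free powers of $C([0,1])$ and of the Jiang--Su algebra $\cZ$ isomorphic (\cite[Problem XCVIII]{STW})? Hirshberg and Phillips identified the two infinite powers (\cite{HP}). After OpenAI proved that all interpolated free group factors are isomorphic to $L(\F_2)$ (\cite{OpenAI}), Shlyakhtenko showed that all the algebras in the question are isomorphic (\cite{Shlyakhtenko}). Elliott, Li and Niu then proved a general theorem: reduced free products of \emph{separable nuclear} tracial algebras satisfying the UCT, two of which contain Haar unitaries, are classified by the Elliott invariant (\cite[Theorem A]{ELN}).

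As noted in \cite{ELN}, an algebra in this class must generate the free group factor. So a classification with weaker hypotheses has to take the von Neumann algebra into account, and the problem of \cite{STW} takes the following general form.

\begin{problem}[The free group factor problem for reduced free powers]
Let $A$ be an exact tracial \cstar-algebra containing a Haar unitary. Suppose that the algebras $A^{\fr n}$, $2\leq n\leq\infty$, all have the Elliott invariant of $\cZ$ and all generate $L(\F_2)$. Are they isomorphic?
\end{problem}

By \cite{ELN}, the answer is positive if $A$ is separable, nuclear and satisfies the UCT. We show that it is negative as soon as either of the first two assumptions is dropped. Without nuclearity, the free powers can even remember a prescribed compact space. The following is our main result; it is proven as Theorem~\ref{ThmSeparable}.

\begin{theoremi}\label{ThmA}
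To each contractible compact metrizable space $X$ with more than one point one can assign a separable exact tracial \cstar-algebra $A_X$, which contains a Haar unitary and is $KK$-equivalent to $\C$, so that the following hold.
\begin{enumerate}
\item For $2\leq n\leq\infty$, the algebra $A_X^{\fr n}$ is simple and exact, has stable rank one and the Elliott invariant of $\cZ$, and generates $L(\F_2)$.
\item If $A_X^{\fr m}\cong A_Y^{\fr n}$, where $2\leq m\leq\infty$ and $2\leq n<\infty$, then $m=n$ and $X$ is homeomorphic to $Y$.
\end{enumerate}
\end{theoremi}

Without separability, there are commutative examples. This is proven as Theorem~\ref{ThmNonseparable}.

\begin{theoremi}\label{ThmB}
There are a contractible compact Hausdorff space $X$ and a faithful state on $C(X)$ so that the algebras $C(X)^{\fr n}$, $2\leq n\leq\infty$, are pairwise non-isomorphic, although they are all simple, have the Elliott invariant of $\cZ$, and generate $L(\F_2)$.
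\end{theoremi}

Theorem~\ref{ThmB} should be compared with the theorem of Boutonnet, Drimbe, Ioana and Popa that the free powers of a diffuse abelian tracial von Neumann algebra with nonseparable predual are pairwise non-isomorphic (\cite{BDIP}). Their theorem distinguishes the factors themselves, whereas the factors in Theorem~\ref{ThmB} are all the same.

Let us describe the invariant behind Theorem~\ref{ThmA}. Left and right multiplication give a representation of $A\otimes_{\max}A^\op$ on $L^2(A)$. Akemann and Ostrand proved that, for $A=\cstr(\F_2)$, this representation factors through $A\otimes_{\min}A^\op$ modulo the compact operators (\cite{AO}). For a general $A$, we call the image in the Calkin algebra of the kernel of $A\otimes_{\max}A^\op\to A\otimes_{\min}A^\op$ the \emph{defect} of $A$, and we denote it by $\Def(A)$. The next result needs no exactness or other approximation property.

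\begin{theoremi}\label{ThmC}
If $A_1$ and $A_2$ are separable tracial \cstar-algebras different from $\C$, then
\[
\Def(A_1\fr A_2)\cong\big(\Def(A_1)\oplus\Def(A_2)\big)\otimes\cK.
\]
\end{theoremi}

The defect depends on the \cstar-algebra and not only on its weak closure. We exploit this by giving $C(X)$ a purely atomic measure of full support. The von Neumann algebra then sees only the atoms, while the defect still sees $X$. Theorem~\ref{ThmC} also applies to groups: the reduced \cstar-algebra of a \cstar-simple right-angled Artin group is not determined by its $K$-theory, its trace and its von Neumann algebra (Corollary~\ref{CorRAAG}).

Several earlier ideas enter our proofs. Borst, Caspers, Klisse and Wasilewski used the failure of the Akemann--Ostrand property to distinguish $q$-Gaussian \cstar-algebras from the free one (\cite{BCKW}), and Ding and Yang studied the ideal structure of the Akemann--Ostrand kernel for the isomorphism problem of $q$-Gaussian algebras (\cite{DY}). A relative Akemann--Ostrand property for free products of exact algebras underlies Ozawa's Kurosh theorem (\cite{Ozawa}). Theorem~\ref{ThmC} computes the whole kernel of a free product modulo the compacts. For Theorem~\ref{ThmB}, we show that convergence in operator norm at each point of a diffuse von Neumann algebra forces uniform convergence in $2$-norm on its unit ball. Baire category arguments of this kind appear in the theory of Roe algebras (\cite[Lemma 4.9]{BF} and \cite[\S3]{BV}). We then apply the intertwining theorems of Ioana, Peterson and Popa (\cite{IPP}) and the counting argument of \cite{BDIP}.

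We fix notation and define the defect in \S\ref{SecPrelim}. Theorems~\ref{ThmC}, \ref{ThmA} and \ref{ThmB} are proven in \S\ref{SecDefect}, \S\ref{SecMain} and \S\ref{SecUnif}, respectively, and \S\ref{SecApp} contains the applications.

\section{Notation and preliminaries}\label{SecPrelim}

A \emph{tracial \cstar-algebra} is a unital \cstar-algebra $A$ with a specified faithful tracial state $\tau$. We write $L^2(A)$ for its GNS space, $\Omega$ for the cyclic vector, and $\lambda(a)$ and $\rho(a)$ for left and right multiplication by $a$. The von Neumann algebra \emph{generated} by $A$ is $A''=\lambda(A)''$. A unitary $u$ is \emph{Haar} if $\tau(u^k)=0$ for all $k\neq0$. The compact operators on a Hilbert space $H$ are denoted by $\cK(H)$, and $\cK=\cK(\ell_2)$.

\subsection{Reduced free products}
We write $\fr$ for the reduced free product of tracial \cstar-algebras and $*$ for the free product of tracial von Neumann algebras. A \emph{reduced word} is a product of elements of trace zero in which consecutive terms come from different free factors. We need the following known facts.

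\begin{theorem}\label{ThmKnown}
Let $A_1$ and $A_2$ be tracial \cstar-algebras and let $A=A_1\fr A_2$.
\begin{enumerate}
\item If $A_1$ and $A_2$ contain Haar unitaries, then $A$ is simple, has a unique tracial state, and has stable rank one \textup{(\cite{Avitzour,DHR})}.
\item Reduced free products of exact tracial \cstar-algebras are exact \textup{(\cite{DykemaExact})}.
\item If $A_1$, $A_2$ and $D$ are separable, there is a cyclic exact sequence
\begin{multline*}
\cdots\to KK^j(D,\C)\to KK^j(D,A_1)\oplus KK^j(D,A_2)\\
\to KK^j(D,A)\to KK^{j+1}(D,\C)\to\cdots
\end{multline*}
in which the first two maps are induced, up to a sign, by the inclusions \textup{(\cite{FG,Hasegawa})}.
\end{enumerate}
\end{theorem}

Call a separable unital \cstar-algebra $A$ \emph{$KK$-scalar} if the unital map $\C\to A$ is a $KK$-equivalence. By (3) and the Yoneda lemma, a reduced free product of two $KK$-scalar algebras is $KK$-scalar. A tracial \cstar-algebra with a unique tracial state, $K_0=\Z[1]$ and $K_1=0$ has the Elliott invariant of $\cZ$, since the trace forces the usual order on $K_0$.

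\subsection{The defect}
Let $A$ be a tracial \cstar-algebra. An \emph{$A$-bimodule} is a unital representation of $A\otimes_{\max}A^\op$. The standard one is
\[
\pi_A\colon A\otimes_{\max}A^\op\to\cB(L^2(A)),\qquad\pi_A(a\otimes b^\op)=\lambda(a)\rho(b).
\]
Let $\cJ(A)$ be the kernel of the quotient map $A\otimes_{\max}A^\op\to A\otimes_{\min}A^\op$. A bimodule is \emph{tempered} if $\cJ(A)$ acts on it as zero. The \emph{coarse} bimodule $L^2(A)\otimes L^2(A)$, with actions $\lambda\otimes1$ and $1\otimes\rho$, is tempered. So are its multiples and its ultrapowers.

\begin{definition}
The \emph{defect} $\Def(A)$ of a tracial \cstar-algebra $A$ is the image of $\pi_A(\cJ(A))$ in the Calkin algebra of $L^2(A)$.
\end{definition}

A trace preserving isomorphism induces an isomorphism of defects. So, for algebras with a unique tracial state, $\Def(A)$ is an invariant of the \cstar-algebra alone. If $A$ is nuclear, then $\Def(A)=0$.

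Fix a nonprincipal ultrafilter $\cU$ on $\N$. Given a separable Hilbert space $H$, let $H^\cU$ be its ultrapower and let $H^\sharp=H^\cU\ominus H$. Each operator on $H$ acts on $H^\cU$, and we keep the same name for this action. It preserves $H^\sharp$, and it vanishes there if and only if the operator is compact. Hence, for separable $A$, we identify $\Def(A)$ with the image of $\cJ(A)$ in $\cB(L^2(A)^\sharp)$.

\section{The defect of a free product}\label{SecDefect}

Throughout this section, $A_1$ and $A_2$ are separable tracial \cstar-algebras different from $\C$. We put $A=A_1\fr A_2$, $\pi=\pi_A$, $H=L^2(A)$, $H_i=L^2(A_i)$ and $H_i^\circ=H_i\ominus\C\Omega$. Then
\[
H=\C\Omega\oplus\bigoplus_{n\geq1}\ \bigoplus_{i_1\neq i_2\neq\cdots\neq i_n}H_{i_1}^\circ\otimes\cdots\otimes H_{i_n}^\circ.
\]
We call elementary tensors \emph{words} and their factors \emph{letters}; $\Omega$ is the empty word. Let $p_n$ be the projection onto the closed span of the words of length $n$.

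The idea of the proof is that a word of $H^\cU$ can be cut in two, compatibly with both actions, if it is infinitely long or if two of its letters leave every finite-dimensional subspace. Such words do not contribute to the defect. Words in which exactly one letter does so account for the defects of $A_1$ and $A_2$.

\subsection{Technical lemmas}
If $a\in A_i$ has trace zero, then $\lambda(a)=\lambda_1(a)+\lambda_0(a)+\lambda_{-1}(a)$, where $\lambda_s(a)$ changes lengths by $s$ and has norm at most $\|a\|$. The operator $\lambda_1(a)$ places $a\Omega$ in front of a word that does not begin in $H_i^\circ$, and kills the other words. On a word whose first letter $\xi$ lies in $H_i^\circ$, the operator $\lambda_0(a)$ replaces $\xi$ by the projection of $a\xi$ onto $H_i^\circ$, and $\lambda_{-1}(a)$ deletes $\xi$ and multiplies by $\langle a\xi,\Omega\rangle$. These two operators kill the other words. The operators $\rho_s(a)$ act in the same way at the other end.

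For $k\geq0$, define $c_k\colon H\to H\otimes H$ by cutting a word after its $k$-th letter:
\[
c_k(\xi_1\otimes\cdots\otimes\xi_n)=(\xi_1\otimes\cdots\otimes\xi_k)\otimes(\xi_{k+1}\otimes\cdots\otimes\xi_n)
\]
if $n\geq k$, and $c_kp_n=0$ if $n<k$. These are partial isometries with orthogonal ranges. For $a\in A_1\cup A_2$ of trace zero, the description above gives
\begin{align}
c_{k+s}\lambda_s(a)&=(\lambda_s(a)\otimes1)c_k&&\text{for }k\geq1\text{ and }s\in\{-1,0,1\},\label{EqLeft}\\
c_k\rho(a)&=(1\otimes\rho(a))c_k&&\text{on words of length greater than }k.\label{EqRight}
\end{align}

Choose finite rank projections $q_m$ on $H_1^\circ\oplus H_2^\circ$ which preserve both summands and increase to the identity. For $1\leq k\leq n$, let $q_m^{n,k}\leq p_n$ be the projection which applies $q_m$ to the $k$-th letter of a word of length $n$. All these projections commute. Let
\[
f^{n,k}=\sup_mq_m^{n,k},\quad\text{the supremum being computed in }\cB(H^\cU).
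\]
For $F\subset\{1,\ldots,n\}$, let $\cE_{n,F}\subset H^\cU$ be the range of
\[
p_n\prod_{k\in F}(1-f^{n,k})\prod_{k\notin F}f^{n,k}.
\]
We say that the letters at the positions in $F$ \emph{escape}. Put
\[
\cE_0=\bigoplus_n\cE_{n,\emptyset},\qquad\cE_1=\bigoplus_{n,\ |F|=1}\cE_{n,F},\qquad\cE_2=\bigoplus_{n,\ |F|\geq2}\cE_{n,F},
\]
and let $\cE_\infty$ be the orthogonal complement of $\bigoplus_np_nH^\cU$. Since $\prod_kq_m^{n,k}$ has finite rank, $\cE_0=H$. Therefore
\begin{equation}\label{EqDecomp}
H^\sharp=\cE_1\oplus\cE_2\oplus\cE_\infty.
\end{equation}

\begin{lemma}\label{LemmaEscape}
Let $a\in A_1\cup A_2$ have trace zero and let $s\in\{-1,0,1\}$. Then
\[
\lambda_s(a)\cE_{n,F}\subset\cE_{n+s,F+s}\quad\text{and}\quad\rho_s(a)\cE_{n,F}\subset\cE_{n+s,F},
\]
where the right-hand sides are read as $0$ if they are not defined. In particular, the three summands in \eqref{EqDecomp} are sub-bimodules.
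\end{lemma}

\begin{proof}
We treat $\lambda_s(a)$; the other case is symmetric. If the $k$-th letter is left untouched, then $q_m^{n+s,k+s}\lambda_s(a)=\lambda_s(a)q_m^{n,k}$, so the same identity holds for the suprema. It remains to consider the letter which is created, deleted or changed.

A created letter does not escape, because $\|(1-q_m)a\Omega\|\to0$. An escaping first letter is killed by $\lambda_{-1}(a)$, because
\[
\|\lambda_{-1}(a)(p_n-q_m^{n,1})\|\leq\|(1-q_m)a^*\Omega\|\to0.
\]
Finally, $\lambda_0(a)$ applies a fixed operator $b$ on $H_1^\circ\oplus H_2^\circ$ to the first letter. For each $m$, both $\|(1-q_l)bq_m\|$ and $\|(1-q_l)b^*q_m\|$ tend to zero as $l\to\infty$. Hence $\lambda_0(a)$ commutes with $f^{n,1}$.

So $\cE_0$, $\cE_1$ and $\cE_2$ are invariant under both actions, and therefore so is the complement $\cE_\infty$ of their sum.
\end{proof}

\begin{lemma}\label{LemmaTempered}
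The bimodules $\cE_2$ and $\cE_\infty$ are tempered.
\end{lemma}

\begin{proof}
Let $\sigma$ denote the representation of $A\otimes_{\max}A^\op$ on the ultrapower $(H\otimes H)^\cU$ of the coarse bimodule. It vanishes on $\cJ(A)$. Below, $a\in A_1\cup A_2$ has trace zero.

Define $V\colon\cE_2\to(H\otimes H)^\cU$ by letting $V=c_{\min F}$ on $\cE_{n,F}$. This is an isometry: $c_k$ is isometric on $p_nH^\cU$ for $k\leq n$, and the spaces $c_kp_nH^\cU$ are orthogonal for distinct pairs $(n,k)$. Let $\xi\in\cE_{n,F}$ and $k=\min F$. By Lemma~\ref{LemmaEscape} and \eqref{EqLeft},
\[
V\lambda_s(a)\xi=c_{k+s}\lambda_s(a)\xi=(\lambda_s(a)\otimes1)V\xi.
\]
This includes the case $k=1$ and $s=-1$, where $\lambda_s(a)\xi=0$. Since $|F|\geq2$, we have $k<n$. So Lemma~\ref{LemmaEscape} and \eqref{EqRight} give $V\rho(a)\xi=(1\otimes\rho(a))V\xi$. Thus $V$ is a bimodule embedding, and $\cE_2$ is tempered.

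For $\cE_\infty$, we use the standard device of averaging over the cutting point (cf.\ \cite[\S4.8]{BO}). The operator $V_N=N^{-1/2}\sum_{k=1}^Nc_k$ is isometric on $\cE_\infty$, and there it intertwines $\rho(a)$ with $1\otimes\rho(a)$, by \eqref{EqRight}. By \eqref{EqLeft}, the difference $V_N\lambda_s(a)-(\lambda_s(a)\otimes1)V_N$ is zero if $s=0$, and otherwise it is a sum of two terms of norm at most $N^{-1/2}\|a\|$. Hence
\[
\big\|(V_N\pi(T)-\sigma(T)V_N)|_{\cE_\infty}\big\|\to0
\]
for $T=a\otimes1$ and for $T=1\otimes a^\op$. The elements $T$ with this property form a closed unital subalgebra, so it holds for all $T$. If $T\in\cJ(A)$, we conclude that $\|\pi(T)|_{\cE_\infty}\|=\|V_N\pi(T)|_{\cE_\infty}\|\to0$.
\end{proof}

Let $Q_m\in\cB(H)$ be the projection onto the closed span of the words of length at most $m$ in which all letters, with at most one exception, lie in the range of $q_m$. That is,
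\[
Q_m=p_0+\sum_{n=1}^m\ \bigvee_{k=1}^n\ p_n\prod_{l\neq k}q_m^{n,l}.
\]
These projections increase, and their supremum in $\cB(H^\cU)$ is the projection onto $\cE_0\oplus\cE_1$.

\begin{lemma}\label{LemmaLocal}
If $T\in\cJ(A)$, then $\|\pi(T)-Q_m\pi(T)Q_m\|\to0$.
\end{lemma}

\begin{proof}
As $\cJ(A)$ is self-adjoint, it is enough to show that the nonincreasing sequence $\|\pi(T)(1-Q_m)\|$ tends to zero. Otherwise, there are $\eps>0$ and unit vectors $\xi_m\in(1-Q_m)H$ with $\|\pi(T)\xi_m\|\geq\eps$. The vector $\xi=(\xi_m)_m$ of $H^\cU$ is killed by every $Q_m$, so it lies in $\cE_2\oplus\cE_\infty$. Since $\|\pi(T)\xi\|\geq\eps$, this contradicts Lemma~\ref{LemmaTempered}.
\end{proof}

\subsection{Additivity}
We can now compute the action of $\cJ(A)$ on the remaining summand.

\begin{proof}[Proof of Theorem~\ref{ThmC}]
By \eqref{EqDecomp} and Lemma~\ref{LemmaTempered}, $\Def(A)$ is isomorphic to the image of $\cJ(A)$ in $\cB(\cE_1)$.

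Let $L_i\subset H$ be the closed span of $\Omega$ and of the words which do not end in $H_i^\circ$. Let $R_i$ be the closed span of $\Omega$ and of the words which do not begin in $H_i^\circ$. Both spaces are separable and infinite-dimensional. A vector of $\cE_{n,\{k\}}$ is a limit of vectors of that space in which all letters but the $k$-th range over a finite-dimensional space. As $(H_i^\circ)^\sharp=H_i^\sharp$, concatenation gives an identification
\[
\cE_1=\bigoplus_{i=1}^2L_i\otimes H_i^\sharp\otimes R_i.
\]
We show that the image of $\cJ(A)$ is
\[
\cD=\bigoplus_{i=1}^2\cK(L_i)\otimes\Def(A_i)\otimes\cK(R_i),
\]
which proves the theorem.

Fix $i$, and let $e_i$ be the projection of $\cE_1$ onto $H_i^\sharp=\Omega\otimes H_i^\sharp\otimes\Omega$. Call a pair $(x,y)$ \emph{admissible} if $x$ is $1$ or a reduced word not ending in $A_i$, and $y$ is $1$ or a reduced word not beginning in $A_i$. For such a pair, $a,b\in A_i$ and $\xi\in H_i^\sharp$, we have
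\begin{equation}\label{EqAction}
\lambda(xa)\rho(by)\xi=x\Omega\otimes a\xi b\otimes y\Omega.
\end{equation}
The elements $xa\otimes(by)^\op$ span a dense subspace of $A\otimes_{\max}A^\op$, and the vectors $x\Omega\otimes y\Omega$ span a dense subspace of $L_i\otimes R_i$. So $L_i\otimes H_i^\sharp\otimes R_i$ is the sub-bimodule generated by $H_i^\sharp$. We write $W_{x,y}=\pi(x\otimes y^\op)e_i$; this is the map $\xi\mapsto x\Omega\otimes\xi\otimes y\Omega$ on $H_i^\sharp$.

\begin{claim}
The image of $\cJ(A)$ contains $\cD$.
\end{claim}

\begin{proof}
The canonical $^*$-homomorphism $A_i\otimes_{\max}A_i^\op\to A\otimes_{\max}A^\op$ sends $\cJ(A_i)$ into $\cJ(A)$. Let $T\in\cJ(A)$ be the image of $T_0\in\cJ(A_i)$, and let $d\in\Def(A_i)$ be the class of $T_0$. As an $A_i$-bimodule, $H\ominus H_i$ equals $H_i\otimes K\otimes H_i$, where $K$ is spanned by the nonempty words which neither begin nor end in $H_i^\circ$. This is a multiple of the coarse bimodule. Hence $\pi(T)=\pi_{A_i}(T_0)\oplus0$ on $H_i\oplus(H\ominus H_i)$, and $T$ acts on $\cE_1$ as $de_i$. Since $\cJ(A)$ is an ideal, its image contains $W_{x,y}\,d\,W_{x',y'}^*$ for all admissible pairs $(x,y)$ and $(x',y')$. These operators span a dense subspace of the $i$-th summand of $\cD$.
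\end{proof}

\begin{claim}
The image of $\cJ(A)$ is contained in $\cD$.
\end{claim}

\begin{proof}
Let $E_i\colon A\to A_i$ be the trace preserving conditional expectation. The map $E_i\otimes E_i^\op$ is contractive for both the maximal and the minimal norms, so it sends $\cJ(A)$ into $\cJ(A_i)$. By \eqref{EqAction} and density,
\[
e_i\pi(T)e_i=\pi_{A_i}\big((E_i\otimes E_i^\op)(T)\big)e_i\quad\text{for all }T\in A\otimes_{\max}A^\op.
\]
Thus $e_i\pi(\cJ(A))e_i\subset\Def(A_i)e_i$. Fix $T\in\cJ(A)$. Since $\cJ(A)$ is an ideal, $W_{x,y}^*\pi(T)W_{x',y'}\in\Def(A_i)e_i$ for all admissible pairs. So every matrix coefficient of $\pi(T)$ with respect to two vectors of $L_i\otimes R_i$ belongs to $\Def(A_i)$.

On $\cE_{n,\{k\}}$ the projection $q_m^{n,k}$ vanishes. Therefore $Q_m$ acts there as $\prod_{l\neq k}q_m^{n,l}$ if $n\leq m$, and as zero otherwise. In other words, $Q_m$ acts on $(L_i\otimes R_i)\otimes H_i^\sharp$ as a finite rank projection tensored with the identity. It follows that $Q_m\pi(T)Q_m|_{\cE_1}\in\cD$, and Lemma~\ref{LemmaLocal} gives $\pi(T)|_{\cE_1}\in\cD$.
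\end{proof}

The two claims finish the proof.
\end{proof}

By induction, $\Def(A_1\fr\cdots\fr A_n)\cong\bigoplus_{i=1}^n\Def(A_i)\otimes\cK$ for $2\leq n<\infty$ and separable tracial algebras $A_i\neq\C$.

\section{Proof of the main result}\label{SecMain}

Let $\cS=C([0,1])\fr C([0,1])$, where both factors carry Lebesgue measure. This algebra is separable, exact and $KK$-scalar, it contains two free Haar unitaries, and $\cS''\cong L(\F_2)$. Our examples have the form $C(X)\otimes\cS$. We first compute their defects and then their von Neumann algebras.

\begin{proposition}\label{PropDefect}
Let $X$ be a compact metrizable space without isolated points, and let $\mu$ be a Borel probability measure on $X$ of full support. Let $B$ be either $\cS$ or $\cstr(\F_2)$. Then $C(X)\otimes B$, with the trace $\mu\otimes\tau$, has defect isomorphic to $C(X)\otimes\cK$.
\end{proposition}

\begin{proof}
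We first check that $\pi_B(\cJ(B))=\cK(L^2(B))$; for $\cstr(\F_2)$, this is due to \cite{AO}. Since $B$ is a free product of two commutative algebras, Theorem~\ref{ThmC} gives $\Def(B)=0$. So $\pi_B(\cJ(B))$ consists of compact operators.

Let $u,v\in B$ be free Haar unitaries, and put
\[
t=u\otimes(u^*)^\op+v\otimes(v^*)^\op,\qquad h=t+t^*.
\]
Then $\pi_B(h)\Omega=4\Omega$. In $B\otimes_{\min}B^\op$, the two summands of $t$ are free Haar unitaries for the faithful trace $\tau\otimes\tau$, so $h$ has norm $2\sqrt3$ there (\cite{Kesten}). If $g$ is a continuous function which vanishes on $[-2\sqrt3,2\sqrt3]$ and has $g(4)=1$, then $g(h)\in\cJ(B)$ and $\pi_B(g(h))\Omega=\Omega$. Thus $\pi_B(\cJ(B))\neq0$. As $B''$ is a factor, $\pi_B$ is irreducible, and hence so is its restriction to $\cJ(B)$. An irreducible \cstar-algebra of compact operators contains all of them.

Now let $A=C(X)\otimes B$. For $\gamma\in\{\max,\min\}$, we have
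\[
A\otimes_\gamma A^\op=C(X\times X,B\otimes_\gamma B^\op).
\]
So $\cJ(A)=C(X\times X,\cJ(B))$. This algebra acts on $L^2(X,\mu)\otimes L^2(B)$ through restriction to the diagonal. As $\mu$ has full support, its image is a faithful copy of $C(X)\otimes\cK(L^2(B))$.

The compact operators in this image form an ideal. If it were nonzero, multiplication by some nonzero $f\in C(X)$ would be compact on $L^2(X,\mu)$. But $\{|f|>\|f\|/2\}$ contains infinitely many disjoint nonempty open sets, all of positive measure, so this is impossible.
\end{proof}

Proposition~\ref{PropDefect} allows $\mu$ to be purely atomic. In that case, $(C(X)\otimes\cS)''$ is a countable direct sum of copies of $L(\F_2)$. The next lemma is known in greater generality for finite $n$ (\cite{Redelmeier}), and we include a short proof. Recall Dykema's definition of an \emph{interpolated free group factor} (\cite{DykemaInterp}). It is a factor generated by the hyperfinite II$_1$ factor $R$ and a nonempty countable family $(e_ts_te_t)_t$, where the $e_t$ are nonzero projections of $R$ and $(s_t)_t$ is a free semicircular family which is free from $R$.

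\begin{lemma}\label{LemmaClosure}
Let $N=\bigoplus_{k\in\N}L(\F_2)$, with any faithful normal tracial state. Then the von Neumann algebra $N^{*n}$ is isomorphic to $L(\F_2)$ for $2\leq n\leq\infty$.
\end{lemma}

\begin{proof}
Let $\alpha_k$ be the trace of the $k$-th summand. Let $M_0\cong L(\F_n)$ be the free product of $n$ copies $D_i$ of $L^\infty[0,1]$. In each $D_i$, choose a partition of unity $(e_{ik})_k$ with $\tau(e_{ik})=\alpha_k$. Let $(s_{ik})_{i,k}$ be a free semicircular family which is free from $M_0$, and let $N_i$ be the von Neumann algebra generated by $D_i$ and $(e_{ik}s_{ik}e_{ik})_k$.

The algebras $N_i$ are free. Each $e_{ik}$ is central in $N_i$. In the corner determined by $e_{ik}$, the element $e_{ik}s_{ik}e_{ik}$ is semicircular and free from $D_ie_{ik}$ (\cite{NS}). So $N_ie_{ik}\cong L(\F_2)$, and there is a trace preserving isomorphism $N_i\cong N$. Therefore $N^{*n}$ is generated by $M_0$ and the elements $e_{ik}s_{ik}e_{ik}$.

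By \cite[Theorem 4.1]{DykemaMatrix}, $M_0$ is generated by a copy of $R$ and a free semicircular family which is free from it. Pick unitaries $u_{ik}\in M_0$ with $u_{ik}e_{ik}u_{ik}^*\in R$. The elements $u_{ik}s_{ik}u_{ik}^*$ again form a free semicircular family which is free from $M_0$. Conjugating each generator $e_{ik}s_{ik}e_{ik}$ by $u_{ik}$, we see that $N^{*n}$ is an interpolated free group factor. All such factors are isomorphic to $L(\F_2)$ by \cite{OpenAI}.
\end{proof}

Given a compact metrizable space $X$ without isolated points, choose a purely atomic probability measure $\mu$ on $X$ of full support, and put
\[
A_X=(C(X)\otimes\cS,\mu\otimes\tau).
\]
The choice of $\mu$ plays no role below. Here is Theorem~\ref{ThmA} for these algebras.

\begin{theorem}\label{ThmSeparable}
Let $X$ and $Y$ be contractible compact metrizable spaces with more than one point. Then $A_X$ is separable and exact, and $A_X$ and its finite free powers are $KK$-scalar. Moreover:
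\begin{enumerate}
\item For $2\leq n\leq\infty$, the algebra $A_X^{\fr n}$ is simple and exact, has stable rank one and the Elliott invariant of $\cZ$, and generates $L(\F_2)$.
\item If $A_X^{\fr m}\cong A_Y^{\fr n}$, where $2\leq m\leq\infty$ and $2\leq n<\infty$, then $m=n$ and $X$ is homeomorphic to $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The spaces are connected, so they have no isolated points. Separability and exactness of $A_X$ are clear. The inclusion $\cS\to A_X$ is a homotopy equivalence, so $A_X$ and its finite free powers are $KK$-scalar. By continuity of $K$-theory, $A_X^{\fr\infty}$ also has $K_0=\Z[1]$ and $K_1=0$. As $A_X$ contains a Haar unitary, (1) follows from Theorem~\ref{ThmKnown} and Lemma~\ref{LemmaClosure}.

An isomorphism as in (2) preserves the unique traces, so it induces an isomorphism of the defects. By Theorem~\ref{ThmC} and Proposition~\ref{PropDefect},
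\[
\Def(A_Y^{\fr n})\cong C(Y\times\{1,\ldots,n\})\otimes\cK.
\]
If $m$ is finite, comparing primitive ideal spaces shows that $X\times\{1,\ldots,m\}$ is homeomorphic to $Y\times\{1,\ldots,n\}$. Since $X$ and $Y$ are connected, $m=n$ and $X$ is homeomorphic to $Y$.

If $m=\infty$, write $A_X^{\fr\infty}=A_X^{\fr(n+1)}\fr A_X^{\fr\infty}$. By Theorem~\ref{ThmC}, the primitive ideal space of its defect contains $n+1$ disjoint nonempty clopen sets. This is not the case for $Y\times\{1,\ldots,n\}$, a contradiction.
\end{proof}

\section{Uniform approximability and nonseparable free powers}\label{SecUnif}

The defect of a commutative algebra vanishes, so Theorem~\ref{ThmB} requires another argument. In this section, $n$ is finite and $M=M_1*\cdots*M_n$ is a free product of tracial von Neumann algebras with separable preduals. The unit ball of an algebra $P$ is denoted by $(P)_1$.

For $0<r<1$, let $\Phi_r\colon M\to M$ be the normal, unital, trace preserving, completely positive map which multiplies reduced words of length $k$ by $r^k$ (\cite{BD}). As $r\to1$, we have $\|\Phi_r(x)-x\|_2\to0$ for all $x\in M$. Since the maps are contractive, we also have
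\begin{equation}\label{EqNorm}
\|\Phi_r(x)-x\|\to0\quad\text{for all }x\in\mathrm C^*(M_1,\ldots,M_n).
\end{equation}

Write $\Phi_r=V^*\sigma(\cdot)V$ by Stinespring's theorem. Then $\Phi_r(xy)-\Phi_r(x)y=V^*\sigma(x)(\sigma(y)V-Vy)$, which gives the usual estimate
\begin{equation}\label{EqBimod}
\|\Phi_r(xy)-\Phi_r(x)y\|_2^2\leq2\|x\|^2\|y\|_2\|y-\Phi_r(y)\|_2.
\end{equation}

Call a von Neumann subalgebra $P\subset pMp$ \emph{rigid} if $\Phi_r\to\mathrm{id}$ uniformly in $2$-norm on $(P)_1$. Suppose that $P$ is rigid and that $v\in M$ is a partial isometry with $v^*v\in P'\cap pMp$. By \eqref{EqBimod} and its adjoint, $vPv^*$ is rigid.

\begin{lemma}\label{LemmaBaire}
Let $P\subset M$ be a diffuse unital von Neumann subalgebra. Suppose that there is a sequence $(h_l)_l$ in $M$ with $\|h_l-1\|_2\to0$ and $h_lP\subset\mathrm C^*(M_1,\ldots,M_n)$. Then $P$ is rigid.
\end{lemma}

\begin{proof}
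Fix $h=h_l$ and $\eps>0$. Write $\Delta_r(x)=\Phi_r(hx)-hx$, and let
\[
F_k=\{x\in(P)_1\mid\|\Delta_r(x)\|\leq\eps\text{ for all }r\in(1-1/k,1)\}.
\]
These sets are closed in $2$-norm, and they cover $(P)_1$ by \eqref{EqNorm}. Since $(P)_1$ is complete in $2$-norm, Baire's theorem gives $k\in\N$, $\delta>0$ and $x_0\in(P)_1$ so that $F_k$ contains every $x\in(P)_1$ with $\|x-x_0\|_2<\delta$.

Let $p\in P$ be a projection with $3\|p\|_2<\delta$, and let $y\in(P)_1$. The left support $p'$ of $yp$ satisfies $\tau(p')\leq\tau(p)$. Hence
\[
x_1=(1-p')x_0(1-p)\quad\text{and}\quad x_2=x_1+yp
\]
are contractions at distance less than $\delta$ from $x_0$ in $2$-norm. Both belong to $F_k$, so $\|\Delta_r(yp)\|\leq2\eps$ for $r>1-1/k$. As this is a bound in operator norm, it gives $\|\Delta_r(yp)p\|_2\leq2\eps\|p\|_2$. By \eqref{EqBimod},
\[
\limsup_{r\to1}\sup_{y\in(P)_1}\|\Delta_r(y)p\|_2\leq2\eps\|p\|_2.
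\]

As $P$ is diffuse, $1$ is a finite sum of such projections $p$. Summing the squares of these estimates, we obtain $\limsup_{r}\sup_y\|\Delta_r(y)\|_2\leq2\eps$. Since $\eps$ was arbitrary,
\[
\limsup_{r\to1}\sup_{y\in(P)_1}\|\Phi_r(y)-y\|_2\leq2\|h_l-1\|_2.
\]
Letting $l\to\infty$ finishes the proof.
\end{proof}

We use two results of Ioana, Peterson and Popa. The first is \cite[Theorem 1.1]{IPP}. The second is \cite[Theorem 4.3]{IPP}, in the form recorded in \cite[\S3.1]{BDIP}.

\begin{theorem}\label{ThmIPP}
Let $N=N_1*N_2$ be a free product of tracial von Neumann algebras, and let $(\Psi_r)_r$ be the maps defined as above for this decomposition.
\begin{enumerate}
\item Let $Q\subset fN_1f$ be a diffuse von Neumann subalgebra with unit $f$, and let $w\in fN$. If $Qw\subset wN_1$, then $w\in N_1$. If $Qw\subset wN_2$, then $w=0$.
\item Let $P\subset pNp$ be a von Neumann subalgebra. Suppose that, for some $r\in(0,1)$, the numbers $\|\Psi_r(u)\|_2$ are bounded away from zero as $u$ ranges over the unitaries of $P$. Then there are $i\in\{1,2\}$, projections $e\in P$ and $f\in N_i$, a normal unital $^*$-homomorphism $\theta\colon ePe\to fN_if$ and a nonzero partial isometry $v\in fNe$ so that $\theta(x)v=vx$ for all $x\in ePe$.
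\end{enumerate}
\end{theorem}

\begin{lemma}\label{LemmaConjugate}
Let $P\subset pMp$ be a nonzero diffuse abelian rigid subalgebra, and let $Q=P'\cap pMp$. Then there are $i\leq n$ and a nonzero partial isometry $v\in M$ so that $v^*v\in Q$ and $vQv^*\subset M_i$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=1$ being trivial. Let $N_1=M_1$ and $N_2=M_2*\cdots*M_n$. The length of a reduced word can only decrease when it is measured in $N_1*N_2$. So $\|\Psi_r(x)-x\|_2\leq\|\Phi_r(x)-x\|_2$ for all $x\in M$, and Theorem~\ref{ThmIPP}(2) applies to $P$. Let $i$, $e$, $\theta$ and $v$ be as given there.

The projection $v^*v$ commutes with $Pe$, so it lies in $Q$. The algebra $vQv^*$ commutes with the diffuse algebra $\theta(Pe)$, so $vQv^*\subset N_i$ by Theorem~\ref{ThmIPP}(1). If $i=1$, we are done. If $i=2$, then $vPv^*$ is a diffuse abelian rigid subalgebra of a corner of $N_2$, and its relative commutant is $vQv^*$. The inductive hypothesis gives a partial isometry $v'$ for it, and $v'v$ is as required.
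\end{proof}

We now define the space of Theorem~\ref{ThmB}. Let $X$ be the cone over the spectrum of $L^\infty[0,1]$. It is compact and contractible, and
\[
C(X)=\{f\in C([0,1],L^\infty[0,1])\mid f(0)\in\C1\}.
\]
We equip $C(X)$ with the faithful state $\tau(f)=\int_0^1\int_0^1f(t)(s)\,ds\,dt$. Then $C(X)''=L^\infty([0,1]^2)$, and $t\mapsto e^{2\pi it}1$ is a Haar unitary in $C(X)$.

\begin{theorem}\label{ThmNonseparable}
The algebras $C(X)^{\fr n}$, $2\leq n\leq\infty$, are pairwise non-isomorphic. They are all simple, have the Elliott invariant of $\cZ$, and generate $L(\F_2)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{ThmKnown}, each of these algebras is simple and has a unique tracial state. The $n$-th one generates $L(\F_n)$, which is isomorphic to $L(\F_2)$ by \cite{OpenAI}. It is an inductive limit of finite free powers of algebras $C(X_0)$, where $X_0$ is the cone over a metrizable quotient of the spectrum of $L^\infty[0,1]$. These are $KK$-scalar, so the limit has $K_0=\Z[1]$ and $K_1=0$.

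Suppose that $C(X)^{\fr m}\cong C(X)^{\fr n}$ with $n<m\leq\infty$. We identify the two algebras and call the result $B$. As the trace is unique, $M=B''$ has two decompositions
\[
M=M_1*\cdots*M_n=\mathop{\ast}_{j}Q_j,
\]
into $n$ and $m$ copies of $C(X)''$, and $B\subset\mathrm C^*(M_1,\ldots,M_n)$.

Let $P\subset C(X)''$ be the algebra of functions of the variable $s$, and let $h_l(t,s)=\min\{1,lt\}$. Then $P$ is diffuse, $h_lP\subset C(X)$ and $\|h_l-1\|_2\to0$. By Lemma~\ref{LemmaBaire}, the copy $P_j$ of $P$ in $Q_j$ is rigid for the first decomposition. By Theorem~\ref{ThmIPP}(1), applied to the second decomposition, $P_j'\cap M=Q_j$. In particular, $Q_j$ is maximal abelian.

Lemma~\ref{LemmaConjugate} applies to $P_jq$ for each nonzero projection $q\in Q_j$. By a maximality argument, we obtain nonzero partial isometries $v_\alpha\in M$ and indices $i(\alpha)$ and $j(\alpha)$ so that
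\begin{itemize}
\item for each $j$, the projections $v_\alpha^*v_\alpha$ with $j(\alpha)=j$ belong to $Q_j$ and sum to $1$, and
\item $v_\alpha Q_{j(\alpha)}v_\alpha^*\subset M_{i(\alpha)}$.
\end{itemize}
Let $r_\alpha=v_\alpha v_\alpha^*\in M_{i(\alpha)}$. The algebra $v_\alpha Q_{j(\alpha)}v_\alpha^*$ is maximal abelian in $r_\alpha Mr_\alpha$, and $M_{i(\alpha)}$ is abelian. So $v_\alpha Q_{j(\alpha)}v_\alpha^*=M_{i(\alpha)}r_\alpha$. We finish by counting as in \cite{BDIP}.

\begin{claim}
If $\alpha\neq\beta$ and $i(\alpha)=i(\beta)$, then $r_\alpha r_\beta=0$.
\end{claim}

\begin{proof}
Otherwise, $w=v_\alpha^*v_\beta$ is a nonzero partial isometry with
\[
Q_{j(\alpha)}w=v_\alpha^*M_{i(\alpha)}v_\beta=wQ_{j(\beta)}.
\]
Theorem~\ref{ThmIPP}(1) gives $j(\alpha)=j(\beta)$ and $w\in Q_{j(\alpha)}$. As this algebra is abelian, $ww^*=w^*w$. This nonzero projection lies below the orthogonal projections $v_\alpha^*v_\alpha$ and $v_\beta^*v_\beta$, which is absurd.
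\end{proof}

By the claim, $m=\sum_\alpha\tau(v_\alpha^*v_\alpha)=\sum_\alpha\tau(r_\alpha)\leq n$, a contradiction.
\end{proof}

\begin{remark}
By \cite{ELN}, the separable algebras $C(X_0)^{\fr k}$, $k\geq2$, which appear in the first paragraph of the proof are all isomorphic to $\cS$. So the algebras of Theorem~\ref{ThmNonseparable} are inductive limits of copies of a single algebra.
\end{remark}

\section{Applications}\label{SecApp}

\subsection{Algebras with the invariants of the semicircular algebra}
Theorem~\ref{ThmA} shows how far the Elliott invariant and the von Neumann algebra are from determining $\cS$ among exact algebras.

\begin{corollary}
There are continuum many pairwise non-isomorphic separable simple unital exact \cstar-algebras which are $KK$-equivalent to $\C$, have stable rank one and the Elliott invariant of $\cZ$, and generate $L(\F_2)$.
\end{corollary}

\begin{proof}
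Apply Theorem~\ref{ThmSeparable} to the algebras $A_X^{\fr2}$, where $X$ ranges over continuum many pairwise non-homeomorphic dendrites.
\end{proof}

\subsection{The groups $(\F_2\times G)*\Z$}
Given a countably infinite abelian group $G$, let $\Gamma_G=(\F_2\times G)*\Z$.

\begin{corollary}\label{CorAbelian}
The algebras $\cstr(\Gamma_G)$ are simple, and the factor $L(\Gamma_G)$ does not depend on $G$. If $\cstr(\Gamma_G)\cong\cstr(\Gamma_{G'})$, then the duals $\widehat G$ and $\widehat{G'}$ are homeomorphic. In particular, for torsion-free $G$ and $G'$, the two algebras are isomorphic if and only if $G\cong G'$.
\end{corollary}

\begin{proof}
We have $\cstr(\Gamma_G)=(C(\widehat G)\otimes\cstr(\F_2))\fr C(\T)$. By Theorem~\ref{ThmKnown}, this algebra is simple and has a unique tracial state. Its von Neumann algebra does not depend on $G$, because $L(G)\cong L^\infty[0,1]$ by a trace preserving isomorphism. Since $\widehat G$ has no isolated points, Theorem~\ref{ThmC} and Proposition~\ref{PropDefect} show that the defect is $C(\widehat G)\otimes\cK$. Finally, a torsion-free $G$ is isomorphic to the \v Cech cohomology group $\check H^1(\widehat G;\Z)$.
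\end{proof}

\subsection{Right-angled Artin groups}
Consider the right-angled Artin groups
\begin{align*}
\Gamma&=(\F_2\times\Z^2)*(\F_2\times\Z^2)*(\F_2\times\Z^2),\\
\Lambda&=(\F_2\times\Z)*(\F_2\times\Z)*(\F_2\times\Z^3).
\end{align*}

\begin{corollary}\label{CorRAAG}
The algebras $\cstr(\Gamma)$ and $\cstr(\Lambda)$ are simple and have unique tracial states. We have $L(\Gamma)\cong L(\Lambda)$, and there is an isomorphism $K_*(\cstr(\Gamma))\cong K_*(\cstr(\Lambda))$ which preserves the class of the unit and the pairing with the trace. However, $\cstr(\Gamma)\not\cong\cstr(\Lambda)$.
\end{corollary}

\begin{proof}
Simplicity, uniqueness of the traces and the isomorphism $L(\Gamma)\cong L(\Lambda)$ follow as in Corollary~\ref{CorAbelian}.

By \cite{PV}, $K_0(\cstr(\F_2))=\Z[1]$ and $K_1(\cstr(\F_2))=\Z^2$. So, for $k\geq1$, both $K$-groups of $C(\T^k)\otimes\cstr(\F_2)$ are free of rank $3\cdot2^{k-1}$. As $\T^k$ is connected, the trace takes integer values on $K_0$. These ranks are $6,6,6$ for the free factors of $\Gamma$ and $3,3,12$ for those of $\Lambda$. By Theorem~\ref{ThmKnown}(3), both algebras have $K_1=\Z^{18}$ and $K_0=\Z[1]\oplus\Z^{15}$, with the trace vanishing on the second summand.

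By Theorem~\ref{ThmC} and Proposition~\ref{PropDefect}, the defects have primitive ideal spaces $\T^2\sqcup\T^2\sqcup\T^2$ and $\T\sqcup\T\sqcup\T^3$. These are not homeomorphic.
\end{proof}

\end{document}
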